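\documentclass[envcountsame,envcountsect,11pt,a4paper]{llncs}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\let\accentvec\vec
\let\vec\accentvec
\spnewtheorem*{Proof}{Proof}{\itshape}{\rmfamily}
\renewenvironment{proof}{\begin{Proof}}{\qed\end{Proof}}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{observation}[theorem]{Observation}
\DeclareMathOperator{\cw}{cw}
\newcommand{\Kh}{\widehat{K}_4}
\newcommand{\GI}{\textsc{Graph Isomorphism}}

\title{Induced Minor Free Graphs: A Short Proof of the Isomorphism and Clique-width Dichotomies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
Belmonte, Otachi and Schweitzer determined, for every graph $H$, the complexity of \GI{} on the graphs without $H$ as an induced minor, and whether these graphs have bounded clique-width. We give a short proof of both dichotomies. The tractable cases with non-complete $H$ rest on one statement: from every block one can delete at most four vertices so that each remaining component is a cograph or has no $K_4$ minor. Its proof needs no tool beyond Menger's theorem.
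\end{abstract}

\section{Introduction}

The \GI{} problem is to decide whether two graphs differ only in the names of their vertices. It can be solved in quasipolynomial time~\cite{Babai}, but no polynomial-time algorithm is known. For a restricted class of graphs one therefore hopes either to find such an algorithm or to show that the problem is \emph{GI-complete}, that is, polynomial-time equivalent to the general problem. This paper concerns classes defined by one forbidden induced minor. An \emph{induced minor} of $G$ is a graph that arises from $G$ by deleting vertices and contracting edges, and $G$ is \emph{$H$-induced-minor-free} if none of its induced minors is isomorphic to $H$.

Two graphs on five vertices govern the answer. The \emph{gem} consists of the path $P_4$ and a vertex adjacent to all of it. The graph co-$(P_3\cup 2K_1)$, written $\Kh$ for short, consists of $K_4$ and a vertex adjacent to exactly two of its vertices.

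\medskip
{\it Related work.}
Ponomarenko~\cite{Pon} solved \GI{} in polynomial time for every excluded minor and studied connected forbidden induced minors. Belmonte, Otachi and Schweitzer~\cite{BOS} closed a gap in his treatment of the gem and obtained the two theorems below. For the gem they describe the 2-connected graphs by means of exclusive attachments and sutures. For $\Kh$ they show that clique minors can be realized with bags of at most two vertices, and they treat the graphs without a $K_8$ minor by a grid theorem for contractions.

B{\l}asiok, Kami\'nski, Raymond and Trunck~\cite{BKRT} proved decomposition theorems for both classes. For the gem they delete at most six vertices from a 2-connected graph and are left with paths and cographs. For $\Kh$ they obtain a list of four types of graphs. Recently, Dallard and Schnyder~\cite{DS} characterized the gem-induced-minor-free graphs exactly and showed that their clique-width is at most~5. They handle connectivity two by induction, and higher connectivity by a case analysis that starts from a structure theorem of Ponomarenko.

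\medskip
{\it Our results.}
We give a simpler proof of the two theorems of~\cite{BOS}.

\begin{theorem}\label{thm:gi}
If $H$ is complete, or an induced subgraph of the gem or of $\Kh$, then \GI{} can be solved in polynomial time on $H$-induced-minor-free graphs. For every other $H$ it is GI-complete on these graphs.
\end{theorem}

\begin{theorem}\label{thm:cw}
The $H$-induced-minor-free graphs have bounded clique-width exactly when $H$ is an induced subgraph of the gem or of $\Kh$.
\end{theorem}

The work lies in two facts about a 2-connected graph $G$.
\begin{itemize}
\item If $G$ excludes the gem and a path separates $G$, then every component left by that path is a path or a cograph (Lemma~\ref{lem:sep}). We prove this by contracting the path and one other component to a triangle. No induction and no separate treatment of 3-connected graphs is needed.
\item If $G$ excludes $\Kh$, then deleting any induced $K_2\cup K_1$ destroys all $K_4$ minors (Theorem~\ref{thm:khat}). This replaces the analysis of large clique minors and the grid theorem.
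\end{itemize}
The resulting descriptions are coarser than that of~\cite{DS} for the gem and that of~\cite{BKRT} for $\Kh$, but they suffice, and one algorithm serves both. We use no structural result from \cite{BOS,BKRT,DS,Pon}, nor the isomorphism test for graphs of bounded clique-width~\cite{GS}. The standard results that we do use are stated in Section~\ref{sec:basic}. One of them is Ponomarenko's algorithm for excluded minors, which is precisely the case of Theorem~\ref{thm:gi} in which $H$ is complete.

Several ideas come from earlier work. From~\cite{BOS} we take the reduction to blocks, the choice between a separating path and a cycle with few branching vertices, the playing off of an induced $K_2\cup K_1$ against a clique minor, and the three kinds of hard instances. Studying how a vertex attaches to a subdivision of $K_4$, as in Lemma~\ref{lem:bags}, is the approach of~\cite{BKRT}. Lemma~\ref{lem:triangle}, which we prove directly, is also a consequence of \cite[Lemma~4.6]{DS}. Showing unbounded clique-width by counting goes back at least to Allen, Lozin and Rao~\cite{ALR}.

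\medskip
{\it Structure of the paper.}
Section~\ref{sec:basic} collects standard facts and gives one criterion for tractability and one for hardness. Section~\ref{sec:five} shows that the gem and $\Kh$ meet the first. Section~\ref{sec:rest} shows that every non-complete graph not contained in one of these two meets the second.

\paragraph{Notation.}
Graphs are finite and simple, and we often identify a subgraph with its vertex set. A \emph{neighbor} of a set $X$ is a vertex outside $X$ that is adjacent to a vertex of $X$. A \emph{cograph} is a graph with no induced $P_4$. A \emph{block} is a maximal connected subgraph without a cut vertex of its own, so it is 2-connected or has at most two vertices. A vertex is \emph{branching} if its degree is at least three. The symbol $\cup$ between named graphs denotes disjoint union.

\section{Basic observations}\label{sec:basic}

We use three textbook facts~\cite{Diestel}. A graph has a $K_4$ minor if and only if it has a subdivision of $K_4$ as a subgraph. The graphs without a $K_4$ minor are those of tree-width at most two, and they can be recognized in polynomial time. Finally, Menger's theorem gives the \emph{fan lemma}: if $G$ is 2-connected, $T\subseteq V(G)$ has at least two vertices and $x\notin T$, then there are two paths from $x$ to $T$ that share only $x$ and meet $T$ only in their last vertices.

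\subsection{Clique-width}

The \emph{clique-width} $\cw(G)$ is the least number of labels with which $G$ can be built from single labeled vertices by disjoint unions, joins (adding all edges between two different label classes) and relabelings (giving all vertices of one label another label).

\begin{theorem}\label{thm:facts}
The following statements hold.
\begin{enumerate}
\item[(a)] Cographs have clique-width at most $2$~\cite{CO}, and graphs of tree-width at most two have clique-width at most $6$~\cite{CR}.
\item[(b)] For $S\subseteq V(G)$ we have $\cw(G)\le 2^{|S|}(\cw(G-S)+1)-1$~\cite{LR}.
\item[(c)] If all blocks of $G$ have clique-width at most $k$, then $\cw(G)\le k+2$~\cite{BL,LR}.
\item[(d)] Planar grids have unbounded clique-width~\cite{GR}.
\end{enumerate}
\end{theorem}

\begin{observation}[cf.~\cite{ALR}]\label{obs:count}
For every $k$ there is a constant $c$ such that, up to isomorphism, at most $c^N$ graphs on $N$ vertices have clique-width at most $k$.
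\end{observation}
\begin{proof}
The disjoint unions of a construction form one of at most $4^N$ binary trees with $N$ leaves, and each leaf gets one of $k$ labels. Each of the $2N-1$ nodes is followed by a sequence of joins and relabelings. The effect of such a sequence is to join some pairs of label classes and then apply a map to the labels, so there are at most $2^{k^2}k^k$ possible effects.
\end{proof}

\subsection{Some tractable cases}

\begin{theorem}[\cite{Pon}, see also \cite{GM}]\label{thm:minor}
For every fixed $t$, \GI{} can be solved in polynomial time on graphs without a $K_t$ minor.
\end{theorem}

Call a graph \emph{basic} if it is a cograph or has no $K_4$ minor. Call it \emph{almost basic} if it has a set of at most four vertices whose deletion leaves only basic components. The next lemma combines routine techniques.

\begin{lemma}\label{lem:easy}
The graphs all of whose blocks are almost basic have bounded clique-width, and \GI{} can be solved on them in polynomial time.
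\end{lemma}
\begin{proof}
The bound on the clique-width follows from Theorem~\ref{thm:facts}(a)--(c).

We test isomorphism of vertex-colored graphs, in three steps. Whenever colors change, we renumber them $1,2,\dots$, consistently in both graphs. Disconnected graphs are compared component by component.

\emph{Basic graphs.} For graphs without a $K_4$ minor, attach $i+1$ leaves to each vertex of color $i$ and apply Theorem~\ref{thm:minor} with $t=4$. A cograph with at least two vertices is disconnected or has a disconnected complement~\cite{CLS}. So two cographs can be compared recursively through their components or those of their complements. Each graph gives rise to linearly many pieces, so only quadratically many pairs are compared.

\emph{Almost basic graphs.} Given $G$ and $G'$, find by exhaustive search a set $S$ witnessing that $G$ is almost basic. Try each injection $\varphi\colon S\to V(G')$ that preserves colors, edges and non-edges. Identify $S$ with $\varphi(S)$, and add to the color of every other vertex its set of neighbors in $S$. Then $\varphi$ extends to an isomorphism if and only if the colored graphs $G-S$ and $G'-\varphi(S)$ are isomorphic. If the latter has a non-basic component they are not, and otherwise the first step decides.

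\emph{Connected graphs with almost basic blocks.} If one of the two graphs is a single block, use the second step, or reject if the other is not. Otherwise consider the end blocks of both graphs, each with its cut vertex marked, and sort them into isomorphism classes by the second step. Delete all unmarked vertices of end blocks. Add to the color of each remaining vertex the multiset of classes of the end blocks removed at it. The new graphs are smaller, their blocks are still almost basic, and they are isomorphic if and only if the old ones are. Repeat.
\end{proof}

\subsection{Some intractable cases}

As in~\cite{BOS}, a graph is of \emph{restricted split type} if its vertices can be partitioned into a clique $C$ and an independent set $I$ whose vertices have degree at most two. This property passes to induced minors. Indeed, deleting a vertex or contracting an edge inside $C$ preserves it, and contracting an edge with an end in $I$ amounts to deleting that end.

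The first two constructions below are classical~\cite{BC}. The third simplifies one from~\cite{BOS}.

\begin{lemma}\label{lem:hard}
Suppose that $H$ is not of restricted split type, or contains $3K_1$ or $K_3\cup K_1$ as an induced subgraph. Then \GI{} is GI-complete on $H$-induced-minor-free graphs, and these graphs have unbounded clique-width.
\end{lemma}
\begin{proof}
Given a nonempty graph $G_0$, obtain $G=(V,E)$ by adding four universal vertices. Deleting any four universal vertices of $G$ recovers $G_0$ up to isomorphism. The minimum degree of $G$ is at least four, so $|E|\ge 2|V|$. We define three graphs, each of which determines $G$ up to isomorphism.
\begin{itemize}
\item $R_1$ has vertex set $V\cup E$. The set $V$ is a clique, $E$ is independent, and each $e\in E$ is adjacent to its two ends. We recognize $E$ as the set of vertices of degree two. The graph $R_1$ and all its induced minors are of restricted split type.
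\item $R_2$ arises from $R_1$ by making $E$ a clique. The vertices in $E$ have degree $|E|+1$ and those in $V$ have degree at most $2|V|-2$, so $E$ is the set of vertices of maximum degree. As $R_2$ is covered by two cliques, $3K_1$ is not an induced minor of it.
\item $R_3$ has as vertices the pairs $(v,e)$ with $v\in e\in E$, two pairs being adjacent if they differ in both coordinates. Its complement consists of a clique of size $\deg(v)$ for each $v\in V$ and a perfect matching with one edge for each $e\in E$. The matching edges are exactly the edges in no triangle, and contracting all other edges gives $G$. In $R_3$, the non-neighbors of $(v,e)$ are the pairwise non-adjacent vertices $(v,f)$ with $f\ne e$ and one further vertex, so they induce a forest. An induced minor $K_3\cup K_1$ would yield a cycle among the non-neighbors of some vertex, so there is none.
\end{itemize}
By the assumption on $H$, there is an $i$ such that $R_i$ is $H$-induced-minor-free for every $G_0$. The map $G_0\mapsto R_i$ is computable in polynomial time and preserves both isomorphism and non-isomorphism. This proves GI-completeness.

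Now let $G_0$ range over the graphs with $n\ge5$ vertices and $2n$ edges. The resulting graphs $R_i$ all have the same number of vertices, at most $2|E|=12n+12$. They fall into at least
\[
\frac1{n!}\binom{\binom n2}{2n}\ \ge\ \frac1{n^n}\Bigl(\frac{n-1}4\Bigr)^{2n}\ =\ \Bigl(\frac{(n-1)^2}{16n}\Bigr)^{n}
\]
isomorphism classes. This grows faster than any exponential function of $n$, so the clique-width is unbounded by Observation~\ref{obs:count}.
\end{proof}

\section{Two graphs on five vertices}\label{sec:five}

We now show that a 2-connected graph is almost basic if it excludes the gem or $\Kh$ as an induced minor.

\subsection{The gem}

The gem enters only through the following observation.

\begin{observation}\label{obs:three}
In a gem-induced-minor-free graph, a connected set $X$ that is disjoint from an induced path $P$ has at most three neighbors on $P$.
\end{observation}
\begin{proof}
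Otherwise cut $P$ into four subpaths, each containing a neighbor of $X$. Contracting these subpaths and $X$, and deleting all other vertices, gives the gem.
\end{proof}

\begin{lemma}\label{lem:triangle}
Let $G$ be 2-connected and gem-induced-minor-free. Let $zuv$ be a triangle in which $z$ has degree two, and suppose that $M=G-\{z,u,v\}$ is connected. Then $M$ is a path or a cograph.
\end{lemma}
\begin{proof}
The following holds, as does the statement with $u$ and $v$ exchanged.
\begin{quote}
$(*)$ Let $P$ be an induced path in $M\cup\{u\}$ starting at $u$, and let $X\subseteq M\cup\{v\}$ be a connected set that contains $v$ and avoids $P$. Then $X$ has at most one neighbor on $P-u$.
\end{quote}
This is Observation~\ref{obs:three} for the induced path $zP$, on which $z$ and $u$ are already neighbors of $X$.

If every vertex of $M$ is a neighbor of the connected set $\{u,v\}$, then $M$ is a cograph by Observation~\ref{obs:three}. So let $x\in M$ be adjacent to neither $u$ nor $v$. The fan lemma gives a path $P$ from $u$ to $x$ and a path $P'$ from $v$ to $x$ that share only $x$. They avoid $z$, and by taking shortcuts we may assume that each is induced. By $(*)$, the only neighbor of $P'-x$ on $P-u$ is $x$, and the only neighbor of $P-x$ on $P'-v$ is $x$. Hence $P$, $P'$ and the edge $uv$ form an induced cycle
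\[
C=p_0p_1\dots p_kp_{k+1},\qquad p_0=u,\quad p_{k+1}=v,\quad k\ge3 .
\]

We claim that $M$ is the path $p_1\dots p_k$. If not, contract a component of $M-C$ to a vertex $d$. The statement $(*)$ remains valid, since the new graph still excludes the gem. As $G$ is 2-connected, $d$ has at least two neighbors on $C$. Let $p_i$ be the one with the smallest index. If $i\ge1$, then $\{p_{i+1},\dots,p_{k+1}\}$ has the two neighbors $p_i$ and $d$ on the induced path $p_0\dots p_id$, contrary to $(*)$. Thus $d$ is adjacent to $u$, and by symmetry to $v$.

As $M$ is connected, $d$ also has a neighbor $p_j$ with $1\le j\le k$. Applying $(*)$ to the path $p_0\dots p_k$ and the set $\{d,v\}$ gives $j=k$. By symmetry $j=1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:sep}
Let $G$ be 2-connected and gem-induced-minor-free, and let $Q$ be a path in $G$. If $G-Q$ is disconnected, then each of its components is a path or a cograph.
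\end{lemma}
\begin{proof}
Let $M$ and $Z$ be distinct components of $G-Q$. We show the claim for $M$. Shorten $Q$ until both of its ends are neighbors of $Z$. Then $Z$ is still a component of $G-Q$, while $M$ can only grow. This is harmless, because a connected induced subgraph of a path or a cograph is again a path or a cograph.

By 2-connectivity, $M$ has at least two neighbors on $Q$. Cut $Q$ into two subpaths, each containing a neighbor of $M$. Contract them to vertices $u$ and $v$, contract $Z$ to a vertex $z$, and delete all other vertices outside $M$. In the resulting induced minor $G'$, the vertices $z,u,v$ form a triangle, $z$ has degree two, and $G'-\{z,u,v\}=M$.

The graph $G'$ is 2-connected. None of $z,u,v$ is a cut vertex, since $M$ is connected and has both $u$ and $v$ as neighbors. No $w\in M$ is a cut vertex, since $G-w$ is connected and so every component of $M-w$ has a neighbor on $Q$. Now Lemma~\ref{lem:triangle} applies to $G'$.
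\end{proof}

\begin{theorem}\label{thm:gem}
Every 2-connected gem-induced-minor-free graph $G$ has a set $S$ of at most four vertices such that each component of $G-S$ is a path or a cograph.
\end{theorem}
\begin{proof}
We may assume that $G$ is neither a cograph nor a cycle. It suffices to find an induced path $Q$ that contains at most four branching vertices, including both its ends, such that each component of $G-Q$ is a path or a cograph. For then we let $S$ be the set of branching vertices on $Q$. The other vertices of $Q$ have no neighbor outside $Q$, so each component of $G-S$ is a component of $G-Q$ or a subpath of $Q$.

If some induced path contains four branching vertices, let $Q$ be a minimal such path. Each of its four branching vertices has a neighbor outside $Q$. By Observation~\ref{obs:three} the graph $G-Q$ is disconnected, and Lemma~\ref{lem:sep} applies.

Otherwise, since $G$ has an induced $P_4$, it has a vertex of degree two. Let $Z$ be a component of the subgraph induced by the vertices of degree two. As $G$ is 2-connected and not a cycle, $Z$ is a path with exactly two neighbors. Both are branching, and they are connected in $G-Z$. Let $Q$ be a shortest path between them in $G-Z$. It is induced, and so contains at most three branching vertices. The path $Z$ is a component of $G-Q$, and if there are further components then Lemma~\ref{lem:sep} applies.
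\end{proof}

\subsection{The graph co-$(P_3\cup 2K_1)$}

Let $T$ be a subdivision of $K_4$, so that $T$ consists of six paths linking four \emph{roots}. Cutting each of these paths at one edge splits $T$ into four trees, each containing one root. We call them \emph{bags}. Any two bags are joined by an edge. Hence, if $T$ is a subgraph of $G$ and some vertex outside $T$ has neighbors in exactly two bags, then $\Kh$ is an induced minor of $G$.

\begin{lemma}\label{lem:bags}
Let $G$ be 2-connected and $\Kh$-induced-minor-free, and let the subgraph $T$ be a subdivision of $K_4$, cut into bags. Then every vertex $x\notin T$ has neighbors in at least three bags.
\end{lemma}
\begin{proof}
Suppose that $x$ has neighbors in at most two bags. We first arrange that $x$ has at least two neighbors on $T$. If it has fewer, take two paths from $x$ to $T$ as in the fan lemma. Should $x$ have a neighbor $y$ on $T$, we may take one of the paths to be the edge $xy$: replace the path that ends at $y$, or either path if none does. Contract each path, without $x$, into its last vertex. Now $x$ has exactly two neighbors on $T$.

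So, in an induced minor of $G$, the vertex $x$ has at least two neighbors on $T$ and they lie in one or two bags. Two bags give $\Kh$. If all lie in one bag $B$, let $y$ be one of them that is farthest from the root in the tree $B$. Then $y$ is not the root. Move the cut on the path of $T$ containing $y$ to the edge of $B$ that leads from $y$ towards the root. This transfers $y$, but no other neighbor of $x$, to another bag. Now $x$ has neighbors in exactly two bags, and again we obtain $\Kh$.
\end{proof}

\begin{theorem}\label{thm:khat}
Let $G$ be 2-connected and $\Kh$-induced-minor-free. If $S\subseteq V(G)$ induces $K_2\cup K_1$, then $G-S$ has no $K_4$ minor. In particular, $G$ is almost basic.
\end{theorem}
\begin{proof}
Suppose that $G-S$ contains a subdivision of $K_4$, and cut it into bags $B_1,\dots,B_4$. By Lemma~\ref{lem:bags}, every vertex of $S$ has a neighbor in $B_1\cup B_2$ and a neighbor in $B_3\cup B_4$. Contracting these two connected sets gives two adjacent vertices, both adjacent to all of $S$. Together with $S$ they induce $\Kh$, a contradiction.

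For the last statement, note that $P_4$ contains an induced $K_2\cup K_1$. So if there is no such set $S$, then $G$ is a cograph.
\end{proof}

\section{The remaining graphs}\label{sec:rest}

One argument covers all remaining graphs $H$, whatever their number of vertices.

\begin{lemma}\label{lem:rest}
Let $H$ be a non-complete graph of restricted split type with no induced $3K_1$ and no induced $K_3\cup K_1$. Then $H$ is an induced subgraph of the gem or of $\Kh$.
\end{lemma}
\begin{proof}
Let $(C,I)$ be a partition witnessing restricted split type. Then $|I|\in\{1,2\}$. If $I=\{x\}$, then $x$ has at most two neighbors in $C$, and at most two non-neighbors since there is no induced $K_3\cup K_1$. So $H$ is an induced subgraph of $\Kh$.

Let $I=\{x,y\}$. Every vertex of $C$ is adjacent to $x$ or $y$, as there is no induced $3K_1$. At most one is adjacent to $x$ but not to $y$, since two such vertices would induce $K_3\cup K_1$ together with $x$ and $y$. Likewise at most one is adjacent to $y$ but not to $x$. If at most one vertex is adjacent to both, then $H$ is an induced subgraph of the gem, with $x$ and $y$ as the ends of its $P_4$. If two are, then the degree bound forces $|C|=2$. In that case $H$ is $K_4$ minus an edge, which is also an induced subgraph of the gem.
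\end{proof}

\begin{proof}[of Theorems~\ref{thm:gi} and~\ref{thm:cw}]
Suppose that $H$ is an induced subgraph of the gem or of $\Kh$. Then every block of an $H$-induced-minor-free graph excludes the gem or $\Kh$ as an induced minor. By Theorems~\ref{thm:gem} and~\ref{thm:khat} the 2-connected blocks are almost basic, and the other blocks trivially are. Lemma~\ref{lem:easy} gives bounded clique-width and a polynomial-time isomorphism test. This covers $H=K_t$ for $t\le4$.

Suppose that $H=K_t$ with $t\ge5$. A complete graph is an induced minor of $G$ exactly when it is a minor of $G$, so Theorem~\ref{thm:minor} gives a polynomial-time isomorphism test. The class contains all planar grids, so its clique-width is unbounded by Theorem~\ref{thm:facts}(d).

By Lemma~\ref{lem:rest}, every other $H$ satisfies the hypothesis of Lemma~\ref{lem:hard}. Hence \GI{} is GI-complete on the class, and its clique-width is unbounded.
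\end{proof}

\end{document}
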